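\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\ft}{\mathfrak t}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\irr}{\mathrm{irr}}
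\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Embbar}{\overline{\mathrm{Emb}}}
\DeclareMathOperator*{\holim}{holim}

\begin{document}
\title{Cocycles of the space of long embeddings of codimension two, and cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In codimension at least three, every non-trivial hairy graph cocycle of positive degree detects a homotopy class of long embeddings. We show that this is false in codimension two, and that cusp forms are an obstruction. We study regular cocycles, those whose hairs lie on edges. For $j\geq3$, every non-trivial regular cocycle with two or three loops, of any defect, detects a homotopy class of $\Embbar(\R^j,\R^{j+2})$. For every even $j\geq2$, infinitely many independent regular cocycles with four loops vanish on the component of the trivial embedding. For even $j\geq 4$, defect two and an even number $h$ of hairs, the vanishing classes form a space of the same dimension as the space of cusp forms of weight $h+4$.
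\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An embedding $\R^j\to\R^n$ is called long if it agrees with the linear inclusion outside a compact set. We write $\Embbar(\R^j,\R^n)$ for the space of long embeddings modulo immersions. This paper asks which graph cocycles are non-trivial on
\[
\cK=\Embbar(\R^j,\R^{j+2}).
\]
Homotopy groups are always based at the trivial embedding.

Bott \cite{Bot}, Cattaneo and Rossi \cite{CR}, and Sakai and Watanabe \cite{SW} obtained non-trivial classes from configuration space integrals for graphs with at most one loop. Yoshioka \cite{Yos1} gave the first example with two loops, a class of degree $3n-2j-7$ for odd $n$ and $j\geq3$. He then modified the integrals \cite{Yos2} and proved non-triviality for all uni-trivalent cocycles with two or three loops \cite{Yos3}. Irikura \cite{Iri} carried this method further and proved infinite-dimensionality results for $\pi_*\cK\otimes\Q$. Other approaches go through diffeomorphisms of $S^1\times D^{j+1}$; see Budney and Gabai \cite{BG}, Watanabe \cite{Wat}, and Lobo Fernandes and Mu\~noz-Ech\'aniz \cite{LM}.

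For $n-j\geq3$, Fresse, Turchin and Willwacher \cite{FTW1} showed that the rational homotopy groups are given by the homology of the hairy graph complex. In codimension two this homology still describes the Taylor tower of embedding calculus, so a hairy graph cocycle defines a linear form on $\pi_*\cK\otimes\Q$. The natural general form of Yoshioka's theorem is that \emph{every non-trivial cocycle of positive degree gives a non-zero form}. We disprove this.

Call a cocycle \emph{regular} if, in each of its graphs, every hair is attached at a trivalent vertex. All uni-trivalent cocycles are regular. By \cite{TW}, hairy graph cohomology with at least two loops consists of two shifted copies of the regular part. Let $s_k$ be the dimension of the space of cusp forms of weight $k$ for $\mathrm{SL}_2(\Z)$. Our result is as follows; Section \ref{sec:main} has the precise statement.

\begin{theorem*}
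(1) Let $j\geq3$. Every non-trivial regular cohomology class with two or three loops, of any defect, is non-zero on $\pi_*\cK\otimes\Q$.

(2) Let $j\geq2$ and $h\geq 2$ be even. Among the regular classes with four loops, $h$ hairs and defect two, those that vanish on $\pi_{3j-1}\cK\otimes\Q$ form a space of dimension at least $s_{h+4}$. The dimension is exactly $s_{h+4}$ if $j\geq4$.
\end{theorem*}

So the bound of three loops in (1) cannot be raised. The first class given by (2) has eight hairs and is accounted for by the cusp form of weight $12$. As a corollary, for even $j$ the map from $\cK$ to its Taylor tower is not rationally surjective on $\pi_{3j-1}$. This includes long $2$-knots in $\R^4$.

The proof compares the fundamental group $\Z$ of the complement of the unknot with its completion. A class that comes from $\cK$ is the expansion, under $t=e^x$, of a graph cycle with Laurent polynomial coefficients. This is an analogue of Rozansky's rationality property of the Kontsevich integral, and we borrow the terms ``beads'' and ``hair map'' from that theory \cite{GaK}. We then send graphs to quadratic forms by the tropical period map, which relates graph complexes to the cohomology of $\GL_g(\Z)$ (compare \cite{BBC}). In rank four, cycles with Laurent polynomial coefficients reach only one line in $H_3(\GL_4(\Z);\Sym^h\otimes\det)$. Horozov \cite{Hor} showed that the rest of this group consists of cusp forms. The resulting classes resemble Brown's exceptional elements of depth four \cite{Bro}, but we do not prove a relation.

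Our cocycles are defined by embedding calculus, and we do not identify them with configuration space integrals. We also leave open the second copy of the regular part, four loops for odd $j$, and the components of non-trivial knots.

Section \ref{sec:back} collects the results we quote, Section \ref{sec:def} gives the definitions, and Section \ref{sec:main} states Main Result. The four-loop cocycles are constructed in Section \ref{sec:cocycles}. Section \ref{sec:lemmas} compares the complement of the unknot with its completion, and Section \ref{sec:cycles} constructs the cycles. Main Result is proved in Section \ref{sec:proof}.

\section{Background}\label{sec:back}

All coefficients are rational. From now on $j\geq2$ and $n=j+2$.

\subsection{Embedding calculus}
The description of the Taylor tower by hairy graphs is due to Arone and Turchin \cite{AT1,AT2} and Fresse, Turchin and Willwacher \cite{FTW1,FTW2}. We recall the part we need in subsection \ref{ss:tower}. We use convergence only for auxiliary manifolds of codimension at least three.

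\begin{theorem}[\cite{GK,GW}]\label{conv}
Let $L$ be a compact manifold with $\dim L\leq\dim X-3$. The map from the space of embeddings $L\to X$, fixed near the boundary, to the $k$-th stage of its Taylor tower has connectivity tending to infinity with $k$.
\end{theorem}

\subsection{Quadratic forms}
Let $G=\GL_g(\Z)$, $V_\Z=\Z^g$ and $V=\Q^g$. Let $P=P_g$ be the cone of positive definite forms on the lattice dual to $V_\Z$. It is divided into the open cones of Voronoi's perfect cone decomposition, whose rays are squares of vectors of $V_\Z$.

A form is \emph{reducible} if the lattice is the orthogonal sum of two non-zero sublattices. Equivalently, the rays of its cone are divided between two complementary summands of $V_\Z$ (see \cite{BBC}). The reducible forms make up a closed union of cones $P^\red$, with complement $P^\irr$.

For a $G$-space $Z$ divided into open cells with finite stabilizers, and a $\Q G$-module $\cF$, put $H_c^e(Z;\cF)=H^e(C_c^*(Z)\otimes_G\cF)$, where $C_c^*$ denotes finite cellular cochains. These cochains are projective $\Q G$-modules. Poincar\'e duality gives
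\begin{equation}\label{PD}
H_c^e(P;\cF)=H_{g(g+1)/2-e}(G;\cF\otimes{\det}^{g+1}).
\end{equation}
For an oriented edge $e$ of a graph $\Gamma$, let $x_e\in H^1(\Gamma;\Z)$ be the class of the dual cochain.

\begin{theorem}\label{arith}
(a) \cite{MV,HT} If $\Gamma$ has no bridge and $H^1(\Gamma;\Z)\cong V_\Z$, the distinct forms $x_e^2$ span a simplicial cone of the perfect cone decomposition. For $g\leq3$ every cone in $P$ arises in this way. For $g=4$ every cone in $P$ of dimension at most nine does: there are two orbits of nine-dimensional cones, given by the prism and by $K_{3,3}$.

(b) \cite[\S16]{BMS} $H_1(\GL_3(\Z);\cF)=0$ for every finite-dimensional $\cF$.

(c) \cite[Theorem 1.1]{Hor} For even $h$, the group $H_3(\GL_4(\Z);\Sym^hV\otimes\det)$ has dimension $1+s_{h+4}$.
\end{theorem}

Statements (b) and (c) are the duals of the cited statements on cohomology.

\section{Definition}\label{sec:def}

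\subsection{Hairy graphs}
A \emph{hairy graph} is a finite connected graph with at least one univalent vertex, whose other (internal) vertices have valence at least three. Loops and multiple edges are allowed. A univalent vertex with its edge is a \emph{hair}.

\begin{definition}[\cite{FTW2}]
Let $A$ be a non-unital commutative dg algebra. The complex $\HGC(A)$ is spanned by hairy graphs whose hairs are labelled by $A$. An edge, an internal vertex and a label $a$ have degrees $n-1$, $-n$ and $-|a|$, and the signs are those of \cite{FTW2}. The differential has three parts: the differential of $A$; splitting an internal vertex; and joining two or more hairs at a new internal vertex, whose new hair carries the product of their labels. Joining hairs of different graphs makes $\HGC(A)$ an $L_\infty$-algebra.
\end{definition}

The \emph{order} is the number of edges minus the number of internal vertices. The differential preserves it, and $\HGC^w$ denotes the part of order $w$. The \emph{defect} is $l=\sum(\mathrm{val}(v)-3)$, summed over internal vertices. A graph with $g$ loops and labels $a_1,\dots,a_k$ has order $g+k-1$ and degree
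\begin{equation}\label{degree}
(g-1)(j-1)+l+\sum_i(j-|a_i|).
\end{equation}
We write $\langle a,b,\dots\rangle$ for the algebra with this basis and with zero product and differential. The letters $\omega,\omega'$ denote labels of degree $j$. The hairy graph complex of $\cK$ is $\HGC(\langle\omega\rangle)$. Let $\cH^l_{g,h}$ be its homology with $g$ loops, $h$ hairs and defect $l$.

\subsection{Regular cocycles}
Let $g\geq2$, and consider connected $g$-loop graphs with all valences at least three. Given a system of coefficients $\cF(\Gamma)$ with maps $\cF(\Gamma/e)\to\cF(\Gamma)$, let $\GC_g(\cF)$ be the complex of such graphs with coefficients in $\cF$. The differential splits vertices, and the signs are as above. Let $H_g^l(\cF)$ be its homology in defect $l$. We use four systems:
\begin{itemize}
\item $V=H^1(\Gamma;\Q)$;
\item the cellular cochain complex $C=(C^0\to C^1)$, where $C^0$ counts one towards the defect;
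\item the group ring $\B=\Q[V_\Z]$ of $V_\Z=H^1(\Gamma;\Z)$, with basis $[\alpha]$ (the \emph{beads});
\item the vector space $\cE$ with basis the oriented edges that are not bridges.
\end{itemize}

A hair labelled $\omega$ is odd, so each vertex carries at most one. Erase these hairs. Record $m$ hairs along an edge $e$ as $e^m\in\Sym^mC^1$, and a hair at a remaining vertex $v$ as $v\in C^0$. This identifies the part of $\HGC(\langle\omega\rangle)$ with $g$ loops and $h$ hairs with $\GC_g(\Sym^hC)$. The map $C\to V$ then gives
\[
p:\cH^l_{g,h}\longrightarrow\cA^l_{g,h}:=H^l_g(\Sym^hV).
\]
The function $v\mapsto(\mathrm{val}(v)-2)/(2g-2)$ is compatible with splitting vertices. Together with $C\to V$ it gives a quasi-isomorphism $C\to V\oplus\Q[1]$. Hence $p$ is surjective, with kernel $\cA^{l-1}_{g,h-1}$. This description is due to Turchin and Willwacher \cite{TW}.

\begin{definition}
A \emph{regular cohomology class} is a linear form on $\cA^l_{g,h}$. We regard it as a form on $\cH^l_{g,h}$ through $p$.
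\end{definition}

\subsection{Hairy graphs with coefficients}
For a hairy graph of order $r$ with set of univalent vertices $\partial$, put $V_\Z=H^1(\Gamma,\partial;\Z)$. It has rank $r$ and is unchanged by splitting and joining. So we have $L_\infty$-algebras $\HGC(A;\B)$ and $\HGC(A;\Sym\, V)$. The \emph{hair map} between them has components
\[
\chi_h:\B\to\Sym^hV,\qquad[\alpha]\mapsto\alpha^h/h!.
\]

In $\HGC(\langle\omega\rangle\oplus A)$, take the summand of graphs with $h$ hairs labelled $\omega$ and at least one other hair. Leave out the single edges with an end labelled $\omega$. Erasing the $\omega$-hairs maps the part of order $r+h$ of this summand to
\begin{equation}\label{erase}
\HGC^r(A;\Sym^hV).
\end{equation}
The map respects brackets. It is a quasi-isomorphism because $C^0(\Gamma,\partial)\to C^1(\Gamma)$ is injective with cokernel $V$.

For a finite set $T$, let $\Q^T$ be the algebra of functions on $T$, so that hairs are labelled by elements of $T$. For $\cF=\B$ or $\Sym\,V$, let $\ft(T;\cF)=\bigoplus_r\ft_r(T;\cF)$ be the homology of $\HGC(\Q^T;\cF)$, graded by order. A \emph{chord} is a single edge whose ends have different labels. The following argument is that of Lambrechts and Voli\'c \cite{LV}, with coefficients added.

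\begin{lemma}\label{free}
For $s\in T$, the map $\ft(T;\cF)\to\ft(T\setminus s;\cF)$ is split surjective. Its kernel is the free Lie algebra on the chords with an end at $s$, with coefficients in $\cF$. Hence $\ft_r(T;\cF)$ lies in degree $1+rj$, it vanishes if $\#T\leq1$, and the hair map $\ft_r(T;\B)\to\prod_h\ft_r(T;\Sym^hV)$ is injective.
\end{lemma}

\begin{proof}
The graphs with no $s$-hair give the splitting. Let $\mathfrak f$ be the ideal of graphs with an $s$-hair. Its reduced Chevalley--Eilenberg complex consists of disjoint unions of such graphs. The terms with exactly one $s$-hair form a subcomplex, and the connecting chain map from the quotient joins all the $s$-hairs. This map is injective, and its image is spanned by the graphs whose $s$-hair meets an internal vertex: contracting that hair gives the inverse. The cokernel is spanned by the chords at $s$.

So the Chevalley--Eilenberg homology of $\mathfrak f$ is spanned by these chords. As $\mathfrak f$ is graded by positive order, it is quasi-isomorphic to the free Lie algebra on them. The other claims follow by induction on $\#T$, because $\Q[t^{\pm1}]\to\Q[[x]]$, $t\mapsto e^x$, is injective.
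\end{proof}

\begin{lemma}[Vanishing lemma]\label{vanish}
For $r\geq1$, the homology of $\HGC^r(\langle\omega'\rangle;\cF)$ vanishes in degrees above $(r-1)j$. For $g\geq1$, the groups $\cH^*_{g,h}$ vanish in degrees above $(g-1)j$.
\end{lemma}

\begin{proof}
Let $T_q$ be the set of $q$-simplices of $\Delta^j/\partial\Delta^j$ other than the base point. Filter by the number of hairs and apply the Eilenberg--Zilber theorem. This shows that $\HGC^r(\langle\omega'\rangle;\cF)$ is quasi-isomorphic to the total complex of $\HGC^r(\Q^{T_\bullet};\cF)$. Its homology in degree $1+rj-q$ is therefore the $q$-th cohomology of $\ft_r(T_\bullet;\cF)$. This is zero for $q\leq j$, since then $\#T_q\leq1$.

For the second claim, relabel one hair by $\omega'$ in all possible ways and apply \eqref{erase}. We get a map
\begin{equation}\label{D}
D:\cH^*_{g,h}\to H\big(\HGC^g(\langle\omega'\rangle;\Sym^{h-1}V)\big).
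\end{equation}
It is injective, because setting $\omega'=\omega$ again multiplies a class by $h$.
\end{proof}

\subsection{The tower}\label{ss:tower}
Let $U\subset D^n$ be open, and put $\partial U=U\cap\partial D^n$. Let $F(U)$ be the space of embeddings $U\to D^n$ fixed near $\partial U$, modulo immersions. It is based at the inclusion.

Let $\cO(U)$ be the poset of open subsets of $U$ that are finite disjoint unions of balls and of half-balls on the boundary. For $O\in\cO(U)$ we write $T$ for its set of balls. Then $F(O)$ is equivalent to the configuration space of $T$ in $\R^n$. Its rational homotopy Lie algebra is the Drinfeld--Kohno Lie algebra, which is $\ft(T;\Q)$, naturally in $O$ \cite{Tur,AT2}. Put
\[
F_w(U)=\holim_{O\in\cO(U)}\big(\text{the Postnikov truncation of $F(O)_\Q$ at degree $1+wj$}\big).
\]
There are maps $F(U)\to F_w(U)$, and $\holim_wF_w(U)$ is the limit of the rationalized Taylor tower.

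Let $A_U$ be the algebra of polynomial forms on $U$ relative to $\partial U$. For $\cF=\Q$, $\B$ or $\Sym^hV$ there is a natural isomorphism
\begin{equation}\label{layer}
\pi_i\holim_{O\in\cO(U)}K\big(\ft_r(T;\cF),1+rj\big)\cong H_i\big(\HGC^r(A_U;\cF)\big).
\end{equation}
Indeed, $\Q^T\to A_O$ is a quasi-isomorphism, so it suffices to show that $\HGC^r(A_U;\cF)$ is the homotopy limit of the $\HGC^r(A_O;\cF)$. After filtering by the number of hairs, this reduces to the standard equivalence $\operatorname{hocolim}_O(O/\partial O)^{\wedge k}\simeq(U/\partial U)^{\wedge k}$; compare \cite{AT1}. Restricting to those $O$ that contain $\partial U$, as is usual, gives the same limits.

In particular the $w$-th \emph{layer}, the fibre of $F_w(U)\to F_{w-1}(U)$, has homotopy groups $H(\HGC^w(A_U))$. Whitehead products respect the filtration by $w$. On layers they are induced by the bracket of $\ft$ \cite{BK}, hence by the bracket of graphs. A homotopy class of $F(U)$ has \emph{leading term} $\bar z$ if its image in $F_w(U)$ is the image of the class $\bar z$ of the $w$-th layer.

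\subsection{Hodge operators and the evaluation map}
In a half-ball of $D^n$, take an unknotted $m$-sphere, $m\leq j$, joined to $\partial D^n$ by an arc. We call a regular neighbourhood $U$ of their union \emph{standard}; then $U/\partial U\simeq S^m$. Different standard neighbourhoods are placed in disjoint half-balls. Let $N$ be one with $m=j$, so that $F(N)\simeq\cK$. Enlarging these neighbourhoods slightly, or adding a collar of $\partial D^n$, changes neither $F$ nor $F_w$, and we do so without comment.

Let $\phi$ be a diffeomorphism of $D^n$, fixed near the boundary, with $\phi(U)\subset U'$. Then $f\mapsto\phi^{-1}f\phi$ gives a based map $F(U')\to F(U)$ and a map of towers. On layers it is induced by $\phi:U/\partial U\to U'/\partial U'$, since $\phi$ acts trivially on the homotopy groups of configuration spaces.

\begin{lemma}\label{maps}
The following maps are induced by such diffeomorphisms.
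\begin{itemize}
\item[(a)] The self-map of degree two of a standard neighbourhood, with $\phi$ supported in its half-ball.
\item[(b)] Maps $u_0,u_1:N\sqcup M\to N$, where $M$ is standard of dimension $m=j$. They are the identity on $N$ and have degrees $0$ and $1$ on $M$.
\item[(c)] For $j\geq3$, the map $N\to N\sqcup M$ in the class $\iota_j+[\iota_2,\iota_{j-1}]$, where $M$ is the union of standard neighbourhoods with $m=2$ and $m=j-1$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to represent these classes by spheres that bound disjoint discs in $D^n$. For (a), take a band sum of two parallel copies of the core. For (b), take a small sphere or a parallel copy. For (c), remove a ball from the standard $S^2\times S^{j-1}\subset D^n$. A neighbourhood of the rest, joined to the boundary, is isotopic to $M$ with a collar: the two factors, pushed to opposite sides, bound disjoint discs. The boundary of the ball represents $[\iota_2,\iota_{j-1}]$, and we take its band sum with the core of $N$.
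\end{proof}

Part (a) gives a \emph{Hodge operator} for each standard neighbourhood, as in \cite{Tur,AT1}. On a layer, it multiplies a graph with $h$ hairs on that sphere by $2^h$. We write $\psi$ for the operator of $N$. ``Eigenspace'' always means generalized eigenspace. The projections onto the eigenspaces of $\pi_iF_w$ are polynomials in $\psi$, so they can be applied to classes in $\pi_iF\otimes\Q$.

Let $g\geq2$ and $h\geq1$, and put
\begin{equation}\label{range}
i=(g-1)(j-1)+l,\qquad w=g+h-1.\qquad\text{Assume $i\geq2$ and $g\leq j+l$.}
\end{equation}
The last inequality says $i>(g-2)j$. By Lemma \ref{vanish}, graphs with fewer loops contribute nothing in degrees $i$ and $i+1$. So the $2^h$-eigenspace of $\pi_iF_w(N)$ is $\cH^l_{g,h}$.

\begin{definition}
Let $\ev:\pi_i\cK\otimes\Q\to\cH^l_{g,h}$ be the projection to this eigenspace. Let $R^l_{g,h}\subset\cA^l_{g,h}$ be the image of $p\circ\ev$.
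\end{definition}

A regular class is thus non-zero on $\pi_i\cK\otimes\Q$ exactly when it is non-zero on $R^l_{g,h}$. The component of the trivial embedding is an H-space, so such linear forms are the same as its primitive cohomology classes.

\section{Main Result}\label{sec:main}

\begin{theorem}\label{main}
\begin{itemize}
\item[1.] Let $j\geq3$ and $g\in\{2,3\}$. Then $R^l_{g,h}=\cA^l_{g,h}$ for all $h\geq1$ and all $l$.
\item[2.] Let $j\geq2$ and $h\geq2$ be even. The map
\[
\kappa:\cA^2_{4,h}\to H_3(\GL_4(\Z);\Sym^hV\otimes\det)
\]
of Definition \ref{kappa} has rank $s_{h+4}$, and $R^2_{4,h}\subset\ker\kappa$.
\item[3.] If moreover $j\geq4$, then $R^2_{4,h}=\ker\kappa$.
\end{itemize}
\end{theorem}

\begin{cor}\label{cor}
Let $j\geq2$ be even. The closure of the image of
\[
\pi_{3j-1}\cK\otimes\Q\longrightarrow\lim_w\pi_{3j-1}F_w(N)
\]
has infinite codimension.
\end{cor}

\begin{rem}
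For odd $j$, the case $g=h=2$, $l=0$ of part 1 is the graph and the degree $j-1=3n-2j-7$ of \cite{Yos1}. The cases with $l=0$ correspond to \cite{Yos3}. The case $g=3$, $l=1$ is not uni-trivalent, and it is large: $\cA^1_{3,h}$ has dimension $h^2/48+O(h)$ when $h+j$ is even (Remark \ref{size}).
\end{rem}

\section{Construction of the cocycles}\label{sec:cocycles}

\subsection{From graphs to quadratic forms}
Let $J$ be the space of metric $g$-loop graphs with all valences at least three, marked by an isomorphism $H^1(\Gamma;\Z)\cong\Z^g$. It has one open cell for each marked graph, with the edge lengths $\ell_e$ as coordinates. For a $\Q G$-module $\cF$, the usual description of graph orientations gives
\[
H^l_g(\cF)=H_c^{3g-3-l}(J;\cF\otimes{\det}^n).
\]
Let $J^b$ be the closed subset of graphs without bridges, and $J^2$ the open subset of graphs without cut points. The next lemma is the argument of \cite{CGV}.

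\begin{lemma}\label{cut}
The inclusion $C_c^*(J^2)\to C_c^*(J)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter the quotient by the number of edges that are not bridges. In a graded piece, the marked graph obtained by contracting all bridges is fixed, and it has a cut vertex. Each cut vertex, at which $k\geq2$ blocks meet, is expanded into a metric tree with $k$ labelled points. The length of the pendant edge at the first labelled point ranges freely over $[0,\infty)$. Since $H_c^*([0,\infty))=0$, the graded piece is acyclic.
\end{proof}

The period map $\tau:J^b\to P$ sends a graph to $\sum_e\ell_ex_e^2$. It is proper, because no $x_e$ is zero and only finitely many cells lie over each cone. We have $\tau^{-1}(P^\irr)=J^2$, because a graph has no cut point exactly when its matroid is connected.

\begin{lemma}\label{period}
If $-1\in G$ acts trivially on $\cF$, then $\tau^*:H_c^e(P^\irr;\cF)\to H_c^e(J^2;\cF)$ is an isomorphism for $g\leq3$, and for $g=4$ and $e\leq8$. If $g=3$ and $-1$ acts as $-1$, then $H_c^e(J^2;\cF)=0$ for $e<6$.
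\end{lemma}

\begin{proof}
We describe the fibre over an irreducible form in the image. By Theorem \ref{arith}(a), the form determines the vectors $\pm x_e$, and the total length of the edges with each vector. Choose a graph in the fibre whose vectors are distinct up to sign. Decompose it along $2$-vertex cuts into a tree of $3$-connected graphs, bonds and polygons \cite{Tut}. By Whitney's $2$-isomorphism theorem \cite{Whi}, a point of the fibre amounts to the following choices.
\begin{itemize}
\item For each $3$-connected piece, one of two opposite markings.
\item For each polygon with $k$ virtual edges, one of their $(k-1)!$ cyclic orders, and a distribution of the length of its real edge, if it has one, among the $k$ gaps.
\end{itemize}
So the fibre is a disjoint union of products of simplices.

The number $g-1$ is the sum of $b_1-1$ over the pieces. A $3$-connected piece contributes at least $2$, a bond at least $1$ and a polygon $0$. No two polygons are adjacent. So for $g\leq4$ at most one piece makes the fibre disconnected, namely a $3$-connected piece or a polygon with $k=3$. In that case the fibre has two components, and $-1$ exchanges them. For $g=3$ this happens only for $K_4$.

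Hence the fibres of $J^2/\{\pm1\}\to P^\irr$ over the image are rationally acyclic. By Theorem \ref{arith}(a), the image omits nothing for $g\leq3$, and only open ten-dimensional cones for $g=4$. The first claim follows from proper base change. For $g=3$, the part of $R\tau_*\Q$ on which $-1$ acts as $-1$ is supported on the open six-dimensional cones. This gives the second claim.
\end{proof}

\subsection{The four-loop cocycles}
In this subsection $g=4$ and $n$ is even.

\begin{definition}\label{kappa}
For a $\Q G$-module $\cF$, let $\cF^+$ be its coinvariants under $-1$. Using Lemmas \ref{cut} and \ref{period} and \eqref{PD}, define the natural map
\[
\kappa:H^2_4(\cF)\to H_c^7(J^2;\cF^+)\cong H_c^7(P^\irr;\cF^+)\to H_c^7(P;\cF^+)=H_3(G;\cF\otimes\det).
\]
\end{definition}

Composing $\kappa$ with classes in the dual of the target gives regular cocycles.

\begin{prop}\label{cusp}
Let $h\geq2$ be even. On $\cA^2_{4,h}$ the map $\kappa$ has rank $s_{h+4}$. It vanishes on the image of the map $H^2_4(V\otimes\B)\to\cA^2_{4,h}$ given by $v\otimes[\alpha]\mapsto v\alpha^{h-1}$.
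\end{prop}

\begin{proof}
\underline{Step 1: the rank.} The image of $\kappa$ is the kernel of the restriction
\[
\rho:H_c^7(P;\Sym^hV)\to H_c^7(P^\red;\Sym^hV).
\]
The seven-dimensional part of $P^\red$ is the orbit of $P_3^\irr\times P_1$. This set is connected, because $P_3^\red$ has codimension two in $P_3$. So the target of $\rho$ is a quotient of the $\GL_3(\Z)$-coinvariants of $\Sym^hV$, and it has dimension at most one.

Let $\alpha\in V_\Z$ be primitive, and let $u$ be a vector of the dual lattice with $\alpha(u)=1$. The forms for which $u$ is orthogonal to $\ker\alpha$ make up a closed copy of $P_3\times P_1$. Integrating over this copy and evaluating polynomials at $u$ defines a linear form $\epsilon$ on the target of $\rho$.

The stabilizer of $\alpha$ is $G_\alpha=U_\alpha\rtimes\GL_3(\Z)$, where $U_\alpha\cong\Z^3$ is unipotent. Let
\[
\theta=[U_\alpha]\otimes\alpha^h\in H_3(G;\Sym^hV\otimes\det).
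\]
Fix an irreducible form $q_0$ on $\ker\alpha$ and a large number $c$. Then $[U_\alpha]$ is represented by the torus of forms
\[
q_y(v)=q_0(v-\alpha(v)y)+c\,\alpha(v)^2,\qquad y\in\R^4,\ \alpha(y)=1,\ \text{$y$ modulo }\ker\alpha.
\]
Suppose $q_y$ is reducible. The orthogonal projections of a fixed basis of $\ker\alpha$ to the two summands are lattice vectors with $q_y<c$, so they lie in $\ker\alpha$. As $q_0$ is irreducible, $\ker\alpha$ is one of the summands, and so $y$ is integral. Thus the torus meets $P^\red$ in just one point, and transversally. It follows that $\epsilon\rho(\theta)\neq0$.

So $\rho$ has rank one, and $\kappa$ has rank $s_{h+4}$ by Theorem \ref{arith}(c). Moreover $\Q\theta$ meets the image of $\kappa$ only in $0$.

\underline{Step 2: beads.} The module $V\otimes\B$ is a sum over the $G$-orbits in $V_\Z$. The zero orbit maps to zero, since $h\geq2$. Every other orbit contains a multiple of $\alpha$, and by Shapiro's lemma it contributes $H_3(G_\alpha;V\otimes\det)$. We claim that this group is spanned by $[U_\alpha]\otimes\alpha$.

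Put $W=V/\Q\alpha$, so that $U_\alpha\otimes\Q=W^*$. Consider the terms $H_{3-q}(\GL_3(\Z);H_q(U_\alpha;V)\otimes\det)$ of the Hochschild--Serre spectral sequence.
\begin{itemize}
\item For $q=3$ we get the line spanned by $[U_\alpha]\otimes\alpha$.
\item For $q=2$ we get zero, by Theorem \ref{arith}(b).
\item For $q=1$, the connecting map $H_2(U_\alpha;W)\to H_1(U_\alpha;\Q\alpha)$ is the contraction $\wedge^2W^*\otimes W\to W^*$, which is onto. So $H_1(U_\alpha;V)\subset W^*\otimes W$. After tensoring with $\det$, the element $-1\in\GL_3(\Z)$ acts as $-1$, and we get zero.
\item For $q=0$ we get $H_3(\GL_3(\Z);W\otimes\det)=H_c^3(P_3;W\otimes\det)$. The smallest cones in $P_3$ form the orbit of the three-dimensional cone of diagonal forms. Its stabilizer is the group of signed permutations, which acts irreducibly on $W$. So there are no cochains in this degree.
\end{itemize}
This proves the claim. By naturality, $\kappa$ sends the image of $H^2_4(V\otimes\B)$ into $\Q\theta$. By Step 1 it sends it to zero.
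\end{proof}

\section{Some lemmas on the complement of the unknot}\label{sec:lemmas}

Let $M$ be a union of standard neighbourhoods disjoint from $N$. For an open set $U\subset M$, define
\[
Y(U)=\mathrm{hofib}\big(F(N\sqcup U)\to F(N)\big),\qquad
\widehat Y_w(U)=\mathrm{hofib}\big(F_w(N\sqcup U)\to F_w(N)\big).
\]
By isotopy extension, $Y(U)$ is the space of embeddings of $U$ into the complement $X\simeq S^1$ of the unknot, modulo immersions into $D^n$. For $O\in\cO(M)$, the space $Y(O)$ is the configuration space of $T$ in $X$. Since $\cO(N\sqcup M)=\cO(N)\times\cO(M)$, we have $\widehat Y_w(M)=\holim_O\widehat Y_w(O)$.

The layers of $\widehat Y_w(O)$ are given by the graphs in $\HGC(\langle\omega\rangle\oplus\Q^T)$ that have a hair in $T$. By \eqref{erase} and Lemma \ref{free}, their homology consists of the edges $(\omega,s)$ in degree $1$, and the groups $\ft_r(T;\Sym^hV)$ in degree $1+rj$ and order $r+h$. As $j\geq2$, all connecting maps vanish. The eigenspaces of $\psi$ therefore give a natural decomposition
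\begin{equation}\label{completed}
\pi_{1+rj}\widehat Y_w(O)=\bigoplus_{h\leq w-r}\ft_r(T;\Sym^hV)\qquad(r\geq1).
\end{equation}
It respects Whitehead products, since a product of eigenvectors is an eigenvector and so equals its leading term.

\begin{lemma}[Bead lemma]\label{bead}
There is an isomorphism $\pi_{1+rj}Y(O)\otimes\Q\cong\ft_r(T;\B)$, natural in $O$, under which $Y(O)\to\widehat Y_w(O)$ induces the hair map. The other rational homotopy groups of $Y(O)$ in degrees at least two vanish.
\end{lemma}

\begin{proof}
The group $\pi_1Y(O)=\Z^T$ is generated by meridians $\mu_s$. The meridian links the knot once, so with suitable orientation $\mu_s$ maps to the edge $(\omega,s)$. Let $\gamma_s$ be its action on \eqref{completed}, which is unipotent. We have $\psi\gamma_s=\gamma_s^2\psi$, so $\log\gamma_s$ raises $h$ by exactly one. It therefore equals the leading term of $\gamma_s-1$, which is the bracket with $(\omega,s)$. On a chord $e$ at $s$, this bracket is multiplication by $x_e$.

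Let $t_{ss'}\in\pi_{n-1}Y(O)$ be the class in which $s$ moves around $s'$. It can be represented away from the half-ball of $N$. So its image is fixed by $\psi$, and is the chord from $s$ to $s'$ with coefficient $1$. Hence $\mu_s^m\cdot t_{ss'}$ maps to this chord with coefficient $\exp(mx_e)$.

Forgetting $s$ is a fibration with a section, and its fibre is $X$ with finitely many points removed. The universal cover of the fibre is a wedge of $(n-1)$-spheres. So on higher rational homotopy groups, the kernel of forgetting $s$ is the free Lie algebra on the classes $\mu_s^m\cdot t_{ss'}$.

Compare this with Lemma \ref{free}. By induction on $\#T$, both $\pi_{\geq2}Y(O)\otimes\Q$ and $\ft(T;\B)$ map injectively to $\lim_w\pi_*\widehat Y_w(O)$. Both images are the Lie algebra generated by the chords with coefficients $\exp(mx_e)$. Both injections are natural in $O$, so the resulting isomorphism is natural too.
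\end{proof}

Let $\widetilde Y(O)$ be the universal cover of $Y(O)$. Passing to it does not change $\pi_i$ of the homotopy limit for $i\geq2$. Let $Y_r$ be the homotopy limit over $\cO(M)$ of the Postnikov truncations of $\widetilde Y(O)_\Q$ at degree $1+rj$. By Lemma \ref{bead} and \eqref{layer}, the $r$-th layer of this tower has homotopy groups $H(\HGC^r(A_M;\B))$. We define leading terms of classes in $\pi_iY(M)\otimes\Q$ with respect to this tower.

\begin{lemma}[Convergence lemma]\label{converge}
Suppose that the spheres of $M$ have dimension at most $j-1$. For $i\geq2$ and large $r$, the map $\pi_iY(M)\otimes\Q\to\pi_iY_r$ is an isomorphism.
\end{lemma}

\begin{proof}
By Theorem \ref{conv}, $\pi_iY(M)$ is computed by a finite stage of the Taylor tower. Such a stage is built from finitely many spaces of sections over finite complexes, so it commutes with rationalization. The connectivities of the Taylor layers are not lowered by rationalization. Hence $\pi_iY(M)\otimes\Q=\pi_i\holim_O\widetilde Y(O)_\Q$. Finally, by \eqref{degree} a graph with $g$ loops and $k$ hairs on $M$ has degree at least $(g-1)(j-1)+k$. So the connectivity of the $r$-th layer of $Y_r$ tends to infinity.
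\end{proof}

\begin{lemma}[Hair lemma]\label{hair}
Let $i\geq2$, and let $y\in\pi_iY(M)\otimes\Q$ have leading term $\bar y\in H_i(\HGC^r(A_M;\B))$. Let $h\geq0$ and $w=r+h$. The component of $y$ in the $2^h$-eigenspace of $\psi$ on $\pi_i\widehat Y_w(M)$ is the image of $\chi_h\bar y$, regarded through \eqref{erase} as a class of the $w$-th layer.
\end{lemma}

\begin{proof}
Let $Z(O)$ and $Z'(O)$ be the $rj$-connected covers of $\widehat Y_w(O)$ and of its $w$-th layer. By \eqref{completed} there are natural maps
\[
Z'(O)\to Z(O)\to K\big(\ft_r(T;\Sym^hV),1+rj\big).
\]
The homotopy groups of $Z(O)$ are sums of $\ft_{r'}(T;\Sym^{h'}V)$ with $r'\geq r$ and $r'+h'\leq w$. The eigenvalue $2^h$ occurs only for $(r',h')=(r,h)$. So both maps are isomorphisms on the $2^h$-eigenspaces of homotopy groups. All the spaces have finitely many non-zero homotopy groups, so the same holds after taking homotopy limits over $O$.

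By assumption, $y$ lifts to the homotopy limit of the $rj$-connected covers of $\widetilde Y(O)_\Q$, with image $\bar y$ in the lowest layer. Map this lift to $\holim Z$. By Lemma \ref{bead}, its image on the right is $\chi_h\bar y$. So its $2^h$-component is the image of the corresponding class of $\holim Z'$, which maps to the $w$-th layer.
\end{proof}

\section{Construction of the cycles}\label{sec:cycles}

\subsection{Glued classes}
\begin{definition}
For $h\geq1$, let $\cG^l_{g,h}\subset\cA^l_{g,h}$ be the image of $H^l_g(\cE\otimes\B)$ under $e\otimes[\alpha]\mapsto x_e\alpha^{h-1}$. We call its elements \emph{glued classes}.
\end{definition}

Every trivalent graph is a cycle, and the products $x_e\alpha^{h-1}$ span $\Sym^hV$. So
\begin{equation}\label{top}
\cG^0_{g,h}=\cA^0_{g,h}.
\end{equation}

\begin{prop}\label{lower}
Assume \eqref{range}, $j\geq3$ and $l\leq j-1$. Then $\cG^l_{g,h}\subset R^l_{g,h}$.
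\end{prop}

\begin{proof}
Take $M$ as in Lemma \ref{maps}(c). Then $A_M\simeq\langle a,b\rangle$, with $|a|=2$ and $|b|=j-1$. Cutting the marked edge identifies $\GC_g(\cE\otimes\B)$ with the summand of $\HGC^g(\langle a,b\rangle;\B)$ that has one hair with each label. Let $\bar y$ be a homology class of this summand, of defect $l$. It has degree $i$.

For $r>g$, the same summand of $\HGC^r$ lies in degrees at least $g(j-1)$, which is greater than $i-1$. These summands are the joint $2$-eigenspaces of the two Hodge operators of $M$. So the image of $\bar y$ in $\pi_iY_g$ lifts to every $\pi_iY_r$. By Lemma \ref{converge}, $\bar y$ is the leading term of a class in $\pi_iY(M)\otimes\Q$.

Map this class to $F(N\sqcup M)$ and apply a polynomial in $\psi$. By Lemma \ref{hair}, we obtain a class with leading term $\chi_{h-1}\bar y$, in order $w=g+h-1$. Restricting it along the map of Lemma \ref{maps}(c) gives a class $z\in\pi_i\cK\otimes\Q$.

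To find the leading term of $z$, replace $\langle a,b\rangle$ by the quasi-isomorphic algebra with basis $a,b,ab,c$ and $dc=ab$. The map $\iota_j+[\iota_2,\iota_{j-1}]$ is modelled by $\omega\mapsto\omega$ and $c\mapsto\pm\omega$, with the other basis elements going to zero. A cycle $\eta$ with one $a$-hair and one $b$-hair lifts to the cycle $\eta\pm\eta'$. Here $\eta'$ is obtained by joining these two hairs and labelling the new hair $c$.

So the leading term of $z$ is obtained by gluing the cut edge back, with one more $\omega$-hair on it. Thus $p\,\ev(z)$ is $\pm1/(h-1)!$ times the glued class of $\bar y$.
\end{proof}

\subsection{Attaching a loop}
For a graph with $g-1$ loops, let $\lambda\Gamma$ be the sum over its vertices of the graphs obtained by attaching a bridge that ends in a loop $e_0$. Put $x=x_{e_0}$. In the differential of $\lambda\Gamma$, the terms in which the bridge moves onto an edge of $\Gamma$ cancel in pairs. So $\Gamma\otimes f\mapsto\lambda\Gamma\otimes x^mf$ is a chain map, and it induces
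\[
\lambda_m:\cA^{l-1}_{g-1,h-m}\to\cA^l_{g,h}.
\]

\begin{lemma}\label{lolli}
The map $\lambda_m$ takes glued classes to glued classes. If $m=h\geq1$, its whole image consists of glued classes.
\end{lemma}

\begin{proof}
Let $m\geq1$. A glued class $\xi\in\cA^{l-1}_{g-1,h-m}$ is the image of a cycle with coefficients in $\B$ under $[\alpha]\mapsto\alpha^{h-m}$. To see this, apply the chain maps $e\otimes[\alpha]\mapsto[\alpha+kx_e]$ for $k\in\Z$, and extract the coefficient of $k$ by interpolation. If $m=h$, every class $\xi$ has this property, with $\alpha=0$.

Write this cycle as $\sum\Gamma\otimes[\alpha]$. For each $k\in\Z$, the sum $\sum\lambda\Gamma\otimes e_0\otimes[\alpha+kx]$ is a cycle. Its glued class is $\sum\lambda\Gamma\otimes x(\alpha+kx)^{h-1}$. The coefficient of $k^{m-1}$ is a non-zero multiple of $\lambda_m\xi$.

Let $m=0$. If $n$ is odd, reversing $e_0$ reverses the orientation, so $\lambda_0=0$. If $n$ is even, we lift $\lambda_0$ to $\GC(\cE\otimes\B)$. The only terms that now fail to cancel are those in which the bridge moves onto the marked edge $e$. They give the graph with the bridge at the midpoint of $e$, with coefficient $\pm(e'-e'')\otimes[\alpha]$, where $e'$ and $e''$ are the halves of $e$.

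Correct $\lambda$ by the graph with a loop attached directly at the midpoint of $e$, with the same coefficient. The new four-valent vertex has three splittings. One cancels the term above. Each of the other two has a double edge, and $\alpha$ vanishes on the cycle it forms. Exchanging the two edges preserves the coefficient and reverses the orientation, so these two splittings vanish. The corrected map is therefore a chain map. It lifts $\lambda_0$, because $x_{e'}=x_{e''}$.
\end{proof}

\begin{lemma}\label{generate}
(a) We have $\cA^l_{2,h}=0$ for $l\geq1$, $\cA^l_{3,h}=0$ for $l\geq2$, and $\cA^1_{3,h}=\sum_m\lambda_m\cA^0_{2,h-m}$.

(b) For even $n$ and even $h$, we have $\ker\kappa\subset\sum_m\lambda_m\cA^1_{3,h-m}$.
\end{lemma}

\begin{proof}
We first identify a connecting map, for $g=3$ or $4$. Let $c$ be a cocycle on $P_{g-1}^\irr$ with coefficients in $\Sym^{h-m}V\otimes\det^n$. Then $(c\times P_1)\otimes x^m$ is a cocycle on $P_g^\red$, supported on the open subset formed by the orbit of $P^\irr_{g-1}\times P_1$. Its pullback to $J^b$ is obtained from $\tau^*c$ by attaching a loop directly at each vertex.

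The differential of this pullback in $J^b$ represents the image of the cocycle under the connecting map $H_c^*(P^\red)\to H_c^{*+1}(P^\irr)$, pulled back to $J^2$. Its differential in $J$ has one more group of terms, those that create a bridge, and they add up to $\pm\lambda_m\tau^*c$. So under Lemmas \ref{cut} and \ref{period}, the connecting map sends the cocycle to $\pm\lambda_m\tau^*c$.

(a) We use Lemma \ref{cut}. For $g=2$, the only graph without a cut point is the theta graph. For $g=3$, the only such graph of defect at least two has two vertices joined by four edges. Splitting it gives a triangle with two doubled sides, which has no other contraction in $J^2$. So the differential is injective in defect two.

For defect one, put $\cF=\Sym^hV\otimes\det^n$. By Lemma \ref{period} we may assume that $-1$ acts trivially, and then $\cA^1_{3,h}=H_c^5(P^\irr;\cF)$. By \eqref{PD} and Theorem \ref{arith}(b), $H_c^5(P;\cF)=0$. So the connecting map from $H_c^4(P^\red;\cF)$ is onto. All four-dimensional cones of $P^\red$ lie in the orbit of $P_2^\irr\times P_1$, and the claim follows.

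(b) The kernel of $\kappa$ is the image of the connecting map from $H_c^6(P^\red;\Sym^hV)$. Let $Z\subset P^\red$ be the complement of the orbit of $P_3^\irr\times P_1$. It is the union of the translates of $P_2\times P_2$. It suffices to prove that $H_c^6(Z;\Sym^hV)=0$.

Remove the four-dimensional orbit of $P_1^4$ from $Z$. The rest is a disjoint union of connected six-manifolds, one for each translate of $P_2\times P_2$. So $H_c^6(Z;\Sym^hV)$ is a quotient of the coinvariants of $\Sym^hV\otimes(\det\boxtimes\det)$ under $\GL_2(\Z)\times\GL_2(\Z)$. These are zero, because no $\Sym^a\Q^2\otimes\det$ has coinvariants under $\GL_2(\Z)$.
\end{proof}

\begin{rem}\label{size}
The cones in $P_3^\irr$ form three orbits, of dimensions $4$, $5$ and $6$. Their stabilizers have orders $24$, $8$ and $24$ modulo $\pm1$. Let $h\geq1$ and let $h+n$ be even. Then $H_c^4(P_3^\irr;\cF)=0$ by the proof of (a), and $H_c^6(P_3^\irr;\cF)$ is the space of coinvariants of $\cF$, which is zero. The Euler characteristic gives
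\[
\dim\cA^1_{3,h}=\Big(\frac18-\frac1{24}-\frac1{24}\Big)\frac{h^2}2+O(h)=\frac{h^2}{48}+O(h).
\]
\end{rem}

\section{Proof of Main Result}\label{sec:proof}

It remains to show that classes coming from $\cK$ have beads.

\begin{prop}\label{upper}
Assume \eqref{range}. Then $R^l_{g,h}$ is contained in the image of the map $H^l_g(V\otimes\B)\to\cA^l_{g,h}$ given by $v\otimes[\alpha]\mapsto v\alpha^{h-1}$.
\end{prop}

\begin{proof}
Let $z\in\pi_i\cK\otimes\Q$ and $\bar z=\ev(z)$. After applying a polynomial in $\psi$, we may assume that $z$ has leading term $\bar z$. Take $M$, $u_0$ and $u_1$ as in Lemma \ref{maps}(b), with $A_M\simeq\langle\omega'\rangle$.

The class $u_1^*z-u_0^*z$ restricts to zero on $N$. So it comes from a class $y\in\pi_iY(M)\otimes\Q$. The map $u_0^*$ gives a section of $F_w(N\sqcup M)\to F_w(N)$, so $\pi_i\widehat Y_w(M)$ injects into $\pi_iF_w(N\sqcup M)$.

Recall that $i>(g-2)j$. Lemma \ref{vanish} has two consequences. First, $\pi_iY_{g-1}=0$, so $y$ has a leading term $\bar y\in H_i(\HGC^g(\langle\omega'\rangle;\B))$. Second, the $2^{h-1}$-eigenspace of $\psi$ on $\pi_i\widehat Y_w(M)$ is $H_i(\HGC^g(\langle\omega'\rangle;\Sym^{h-1}V))$.

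We compute the component of $y$ in this eigenspace in two ways. By Lemma \ref{hair} it is $\chi_{h-1}\bar y$. On the other hand, $u_1^*$ replaces $\omega$ by $\omega+\omega'$ and $u_0^*$ leaves it unchanged, so the component is the class $D\bar z$ of \eqref{D}. Hence
\[
D\bar z=\chi_{h-1}\bar y.
\]
The left side has one $\omega'$-hair, so we may discard from $\bar y$ the graphs with more than one hair.

Erasing the remaining hair identifies the one-hair part of $\HGC^g(\langle\omega'\rangle;\cF)$ with $\GC_g(C\otimes\cF)$. This maps to $\GC_g(V\otimes\cF)$, naturally in $\cF$. For $\cF=\Sym^{h-1}V$, follow this map by multiplication into $\Sym^hV$. The composite sends $D\bar z$ to $h\,p(\bar z)$. For $\cF=\B$, the image of $\bar y$ is therefore a class in $H^l_g(V\otimes\B)$ that maps to $h!\,p(\bar z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1. By Lemma \ref{generate}(a), only the cases $l=0$ and $(g,l)=(3,1)$ need to be considered. All classes in these cases are glued, by \eqref{top} and Lemmas \ref{generate}(a) and \ref{lolli}. Since $j\geq3$, Proposition \ref{lower} applies.

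2. For $g=4$ and $l=2$, condition \eqref{range} holds for every $j\geq2$, with $i=3j-1$. The claim follows from Propositions \ref{cusp} and \ref{upper}.

3. We saw in part 1 that $\cA^1_{3,h-m}$ consists of glued classes when $m<h$. By Lemmas \ref{generate}(b) and \ref{lolli}, every class in $\ker\kappa$ is glued. As $l=2\leq j-1$, Proposition \ref{lower} gives $\ker\kappa\subset R^2_{4,h}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We check that every class in $\cH^2_{4,h}$ survives in the spectral sequence of the tower $F_w(N)$. The differentials commute with $\psi$, so they preserve $h$. Conjugation by a reflection that fixes the knot acts on the $w$-th layer by $(-1)^w$, so they change the number of loops by an even number. A differential on $\cH^2_{4,h}$ would thus have a target with at least six loops. By \eqref{degree} such a target has degree at least $5(j-1)>3j-2$, so there is no such differential.

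Hence $\lim_w\pi_{3j-1}F_w(N)$ maps continuously onto every finite sum of the groups $\cH^2_{4,h}$, and so onto every finite sum of the images of $\kappa p$. By part 2 of Theorem \ref{main}, these maps vanish on the image of $\pi_{3j-1}\cK\otimes\Q$. Their ranks are unbounded, since $\sum_hs_{h+4}=\infty$.
\end{proof}

\end{document}
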